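\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Multiparameter bifurcations for potential operators\\ and knotted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For families of functionals of finite Morse index parameterized by a $k$-dimensional ball, we determine exactly when the Hessians on the boundary sphere force a bifurcation from the trivial solution. They do so if and only if the bundle of their negative spaces is not the normal bundle of a smooth embedding of $S^{k-1}$ into a sphere. In particular every nontrivial bundle forces bifurcation if $k\le 7$, and this is false for $k=8$. The functionals need not be of class $C^2$, and the criterion applies to quasi-linear elliptic systems of any order.
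\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider functionals $\F_\lambda$, defined on an open neighborhood $U$ of the origin in a real Hilbert space $H$ and indexed by the closed unit ball $D\subset\R^k$, such that
\begin{equation}\label{e:main}
\nabla\F_\lambda(u)=0
\end{equation}
is solved by $u=0$ for all $\lambda$. We call $(\lambda^*,0)$ a {\it bifurcation point} if it is a limit of solutions $(\lambda,u)$ with $u\ne0$. A basic problem is to decide from the Hessians $B_\lambda=\F''_\lambda(0)$ alone whether such a point must exist.

For $k=1$ the answer goes back to Krasnosel'skii \cite{Kra} and was developed in \cite{Boh,Ra,CL,FPR}, among many other works. If the Hessians at the two ends of the interval are invertible and have different Morse indexes, there is a bifurcation point. Alexander and Fitzpatrick \cite{AF} proved a converse. Lu \cite{Lu} used parameterized splitting theorems to extend the criterion, together with the multiplicity theorems of Rabinowitz and Fadell--Rabinowitz, to the non-$C^2$ functionals which arise from quasi-linear elliptic systems. He also considered isolated eigenvalues of problems with several parameters, again by comparing Morse indexes.

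For $k\ge2$, invertible Hessians on $\partial D$ all have the same Morse index $\mu$. Their negative spaces form a vector bundle $E$ of rank $\mu$ over $\partial D$. If $E$ is nontrivial, the Hessians have to degenerate somewhere in $D$, and the case $k=1$ suggests that a bifurcation must then occur. With his Conley index over a space, Bartsch \cite{Ba} proved this in finite dimension when $J(E)\neq0$, that is, when the sphere bundle of $E$ is not stably fiber homotopy trivial. Waterstraat \cite{Wat} has recently extended this to $C^2$ functionals with Fredholm Hessians. The condition $J(E)\ne0$ leaves many cases undecided. For $k=5$ it sees an integer only modulo $24$, and it never sees a stably trivial bundle. For equations without a potential, the $J$-homomorphism gives a sufficient condition, and in a range of dimensions also a necessary one; see Alexander \cite{Al}, Ize \cite{Iz}, and Skiba and Waterstraat \cite{SW}.

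In this paper we find the necessary and sufficient condition for potential operators, for all $k$ and $\mu$.

({\bf Notation}. Throughout, $k\ge2$ and $n=k-1$, so that $\partial D=S^n$. The bounded self-adjoint operators on $H$ form the space $\mathscr L_s(H)$. We write $S(E)$ for the sphere bundle of $E$, $S^V$ for the one-point compactification of a vector space $V$, $SG_q$ for the space of degree one self-maps of $S^{q-1}$, and $SG=\bigcup_q SG_q$. The sphere spectrum is $\mathbb S$, and $QS^0=\Omega^\infty\mathbb S$. We identify $SG$ with the zero component $Q_0S^0$ by $u\mapsto u-1$. Thus $\pi_n(SG)$ is the stable stem $\pi_n^s$, and ${\rm Im}\,J$ is the image of $\pi_n(SO)$ in it.)

\begin{hypothesis}\label{hyp}
Each $\F_\lambda$ is of class $C^1$, both $\F_\lambda(u)$ and $\nabla\F_\lambda(u)$ are continuous on $D\times U$, and $\nabla\F_\lambda(0)=0$. Moreover:
\begin{description}
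\item[(F1)] There are $c>0$ and a finite-dimensional subspace $Z\subset H$ such that
$$(\nabla\F_\lambda(u+w)-\nabla\F_\lambda(u),w)\ge c\|w\|^2$$
for all $\lambda\in D$ and all $u\in H$, $w\in Z^\perp$ in a fixed neighborhood of $0$.
\item[(F2)] For each $\lambda\in\partial D$ there is an invertible $B_\lambda\in\mathscr L_s(H)$ such that $t_j^{-1}\nabla\F_{\lambda_j}(t_jh_j)\to B_\lambda h$ whenever $\lambda_j\to\lambda$ in $\partial D$, $h_j\to h$ in $H$ and $t_j\downarrow0$.
\end{description}
\end{hypothesis}

By compactness of $D$, this holds for a continuous family of $C^2$ functionals whose Hessians are Fredholm, have finite Morse index, and are invertible on $\partial D$. It also covers the quasi-linear functionals of \cite{Lu}; see Proposition~\ref{prop:Lu}. The {\it negative bundle} is a subbundle $E\subset\partial D\times H$ whose fiber at $\lambda$ is a maximal negative definite subspace for $B_\lambda$. By Lemma~\ref{lem:red} it exists, has finite rank, and is unique up to isomorphism.

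We call a vector bundle of rank $\mu$ over $S^n$ a {\it knot bundle} if it is isomorphic to the normal bundle of some smooth embedding $S^n\to S^{n+\mu}$. Trivial bundles are knot bundles. The following is our main result.

\begin{theorem}\label{th:main}
{\bf (i)} Under Hypothesis~\ref{hyp}, if the negative bundle is not a knot bundle, then \eqref{e:main} has a bifurcation point in $D\times\{0\}$.

\noindent{\bf (ii)} Let $E$ be a knot bundle of rank $\mu$ over $\partial D$. There is $f\in C^\infty(\R^k\times\R^{k+\mu})$ such that $0$ is the only critical point of every $f_\lambda$, it is nondegenerate for $\lambda\ne0$, and the negative bundle over $\partial D$ is $E$. If $\dim H=\infty$, every norm continuous family of invertible operators $B_\lambda\in\mathscr L_s(H)$, $\lambda\in\partial D$, with negative bundle $E$ comes from a family $\F$ which satisfies Hypothesis~\ref{hyp} and has no bifurcation point.
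\end{theorem}

All knot bundles are trivial if $k\le7$, but not if $k=8$ (Corollary~\ref{cor:low}). So Krasnosel'skii's principle, that an unavoidable degeneracy of a potential operator produces a bifurcation, is true for up to seven parameters and false for eight. Theorem~\ref{th:local} is a local version, for an isolated eigenvalue with prescribed linearization.

Here are the ideas of the proof. If there is no bifurcation, the flow near the trivial solutions can be completed to a smooth bundle of compact cobordisms. Its unstable set shows that $S(E)$ is fiber homotopy trivial, without any stabilization. Its higher torsion shows that $E$ is stably trivial. By a theorem of Haefliger, $E$ is a knot bundle provided these two trivializations can be made compatible. We deduce the compatibility from the absence of periodic orbits in a gradient flow. For part (ii) we build a function explicitly from the cone over a knot.

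Several ingredients have a history. That smooth bundles remember more of a handle than its spherical fibration is due to Hatcher, Waldhausen \cite{Wal} and B\"okstedt \cite{Bo}. This has been applied to generating functions in symplectic topology \cite{EG,Kr,ACGK}, also by means of higher torsion \cite{AIS}. The compatibility step is closely related to the injectivity of the Hatcher--Waldhausen map on homotopy groups, which Rognes \cite{Ro} obtained in low degrees at the prime $2$. Our argument for it is a geometric form of the cyclotomic trace \cite{BHM}. It uses Fuller's cyclic map (see \cite{MP}), the duality between forward and backward Conley indexes (see \cite{Co}), and an operation which resembles the logarithms of Oliver--Taylor and Rezk \cite{Re}.

\textsf{Outline of the paper.} Part I contains the abstract theory. Section~\ref{sec:pre} reduces the problem to finite dimension and constructs the cobordisms. Sections~\ref{sec:suff} and~\ref{sec:per} prove Theorem~\ref{th:main}(i), and Section~\ref{sec:conv} proves (ii) and the local theorem. Part II treats quasi-linear elliptic systems. The appendix contains a computation in Burnside rings which is used in Section~\ref{sec:per}.

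\part{Abstract bifurcation theory}

\section{Preliminary materials}\label{sec:pre}

We first compare Hypothesis~\ref{hyp} with assumptions of the kind made in \cite[Hypotheses~1.1, 1.2]{Lu}, with $X=H$.

\begin{proposition}\label{prop:Lu}
Let $\F$ and $\nabla\F$ be continuous on $D\times U$, with $\nabla\F_\lambda(0)=0$. Suppose that $\nabla\F_\lambda$ has at each $u$ a G\^ateaux derivative $P_\lambda(u)+Q_\lambda(u)$, where both terms lie in $\mathscr L_s(H)$, $P_\lambda(u)\ge c_0>0$, and $Q_\lambda(0)$ is compact. Suppose that at every point $(\lambda,0)$ the map $P$ is strongly continuous and $Q$ is norm continuous. If $B_\lambda=P_\lambda(0)+Q_\lambda(0)$ is invertible on $\partial D$, then Hypothesis~\ref{hyp} holds.
\end{proposition}

\begin{proof}
The $Q_\lambda(0)$ form a compact set of compact operators, so their restrictions to $Z^\perp$ have norm at most $c_0/4$ for some finite-dimensional $Z$. Then $P_\lambda(u)+Q_\lambda(u)\ge c_0/2$ on $Z^\perp$ for small $u$, and the mean value theorem gives (F1). For sequences as in (F2), and any $s_j\in[0,1]$, the derivatives at $(\lambda_j,s_jt_jh_j)$ converge strongly to $B_\lambda$ and hence are bounded. The mean value inequality gives (F2).
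\end{proof}

Let $\Lambda$ be $D$ or $S^k$. An {\it isolated family} over $\Lambda$ is a function $f$ on $\Lambda\times O$, where $O$ is a neighborhood of $0$ in some $\R^l$, such that $f$ and $\nabla_zf$ are continuous, $f_\lambda(0)=0$, and $\nabla f_\lambda(z)=0$ exactly for $z=0$. It is {\it quadratic} near a compact set $\Lambda'\subset\Lambda$ if, for $\lambda$ near $\Lambda'$,
$$f_\lambda(z)=\tfrac12(|z^+|^2-|z^-|^2)$$
with respect to an orthogonal splitting $\R^l=E^+_\lambda\oplus E_\lambda$ which depends smoothly on $\lambda$.

\begin{lemma}\label{lem:red}
Under Hypothesis~\ref{hyp} the negative bundle $E$ exists, has finite rank, and is unique up to isomorphism. If there is no bifurcation point, there is an isolated family over $D$ which is quadratic near $\partial D$ and has negative bundle $E$.
\end{lemma}

\begin{proof}
Let $P_Z$ and $P^\perp$ be the orthogonal projections onto $Z$ and $Z^\perp$. By (F1), $w\mapsto\F_\lambda(z+w)$ is strongly convex on a small closed ball of $Z^\perp$. For small $z\in Z$ its minimizer $\psi_\lambda(z)$ is interior, and
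\begin{equation}\label{e:psi}
c\|\psi_\lambda(z)-w\|\le\|P^\perp\nabla\F_\lambda(z+w)\|
\end{equation}
for all $w$ in this ball. Hence $\psi$ is continuous and $\psi_\lambda(0)=0$. The function $f_\lambda(z)=\F_\lambda(z+\psi_\lambda(z))-\F_\lambda(0)$ is a minimum of $C^1$ functions with a continuous minimizer. It is therefore $C^1$, with gradient $P_Z\nabla\F_\lambda(z+\psi_\lambda(z))$, and its critical points correspond to the small solutions of \eqref{e:main}.

For $\lambda\in\partial D$ we have $B_\lambda\ge c$ on $Z^\perp$. So the $B_\lambda$-orthogonal complement of $Z^\perp$ is the graph of a linear map $T_\lambda:Z\to Z^\perp$. On this graph the form $B_\lambda$ is nondegenerate and is represented by $L_\lambda z=P_ZB_\lambda(z+T_\lambda z)$. Let $\lambda_j\to\lambda$ in $\partial D$, $z_j\to z$ and $t_j\downarrow0$. Taking $w=t_jT_\lambda z$ in \eqref{e:psi} and using (F2), we get
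$$t_j^{-1}\psi_{\lambda_j}(t_jz_j)\to T_\lambda z,\qquad t_j^{-1}\nabla f_{\lambda_j}(t_jz_j)\to L_\lambda z .$$
Thus $T_\lambda$ and $L_\lambda$ are continuous, and $\nabla f_\lambda(z)=L_\lambda z+o(|z|)$ uniformly on $\partial D$. The images of the negative eigenspaces of $L_\lambda$ under $I+T_\lambda$ form a negative bundle. Any two negative bundles are isomorphic, because $(B_\lambda\,\cdot,\cdot)$ pairs them continuously, and the pairing is nondegenerate by maximality.

If there is no bifurcation point, $f$ is an isolated family, by compactness of $D$. Attach a collar to $D$. Along it, first deform $f_\lambda$ linearly to $\frac12(L_\lambda z,z)$. Then deform $L_\lambda$ through invertible symmetric matrices to a smooth family with eigenvalues $\pm1$. No small nonzero critical points appear.
\end{proof}

Let $f$ be an isolated family which is quadratic near $\Lambda'$. A {\it descent field} is a smooth vector field $X_\lambda(z)$ with $X_\lambda(0)=0$, $Xf<0$ for $z\neq0$, and $X=-\nabla f$ near $\Lambda'$. Such a field exists. Construct it for $z\ne0$ by a partition of unity, multiply it by a positive function which decays so fast that the product extends smoothly by zero, and patch with $-\nabla f$ by a cutoff in $\lambda$.

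\begin{lemma}\label{lem:W}
Let $f$ and $X$ be as above, and put $V=\R^l\times\R$. There are a smooth bundle $W\to\Lambda$ of compact cobordisms, a continuous function $g:W\to[-\epsilon,\epsilon]$ and a smooth vertical field $Y$ with the following properties.
\begin{description}
\item[(a)] The two ends are $\partial_\pm W=\{g=\pm\epsilon\}$, and $\partial_-W=\Lambda\times S^l$.
\item[(b)] $W$ contains a neighborhood of the zero section $\Lambda\times\{0\}$ of $\Lambda\times V$, on which $Y(z,s)=(X(z),-s)$. Off the zero section $g$ is smooth and $Yg<0$; on it $g=0$.
\item[(c)] The sets $W^u$ and $W^s$ of points which tend to the zero section in backward and forward time are compact.
\item[(d)] For $\lambda\in\Lambda'$ we have $g_\lambda=f_\lambda(z)+s^2/2$ near $0$, and $W^u_\lambda$ is a round disc in $E_\lambda$.
\end{description}
\end{lemma}

\begin{proof}
Put $Y=(X,-s)$. By mollification and a partition of unity, replace $f+s^2/2$ by a function $g$ as in (b) which is even in $s$ and unchanged near $\Lambda'$. Fix a small $\rho>0$. On an orbit which crosses the shell $\rho/2\le|x|\le\rho$ in $V$, the function $g$ drops by at least a fixed amount. Take $2\epsilon$ smaller than this amount.

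Let $\mathcal O$ be the union of the maximal orbit segments in $\{|g|\le\epsilon\}$ which meet $\{|x|<\rho/2\}$. It lies in $\{|x|<\rho\}$ and is open in $\{|g|\le\epsilon\}$. Its subsets $W^u$ and $W^s$ consist of the points of $\{|g|\le\epsilon\}$ whose backward or forward half-orbit stays in $\{|x|\le\rho\}$, so they are compact. Put
$$\mathcal L=W^u\cap\{g=-\epsilon\}.$$
The segment through any point $x\in\mathcal O\setminus(W^u\cup W^s)$ runs from level $\epsilon$ to a point $b(x)$ of level $-\epsilon$. For a sequence of such points,
\begin{equation}\label{e:ends}
{\rm dist}(x_j,W^u\cup W^s)\to0\quad\Longleftrightarrow\quad{\rm dist}(b(x_j),\mathcal L)\to0,
\end{equation}
since both statements say that the running times of the segments tend to infinity.

We have $s=0$ and $\partial_sg=0$ on $\mathcal L$. Consider $\Pi(\lambda,z,s)=(\lambda,z+sX_\lambda(z))$. This map is injective on $\mathcal L$. At points of $\mathcal L$ the kernel of its differential is spanned by $(-X,1)$, which is transverse to $\{g=-\epsilon\}$. So $\Pi$ embeds a neighborhood of $\mathcal L$ in this level as an open subset of $\Lambda\times\R^l\subset\Lambda\times S^l$. Remove from $\mathcal O$ the segments which end outside this neighborhood. By \eqref{e:ends} what remains is still open. Glue it to
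$$\bigl((\Lambda\times S^l)\setminus\Pi(\mathcal L)\bigr)\times[-\epsilon,\epsilon]$$
by $x\mapsto(\Pi(b(x)),g(x))$, and call the result $W$.

Let $\mathcal K$ be a small compact neighborhood of $\mathcal L$ in the level $-\epsilon$. By \eqref{e:ends}, $W^u\cup W^s\cup b^{-1}(\mathcal K)$ is compact. The space $W$ is obtained by gluing this set to $((\Lambda\times S^l)\setminus\Pi({\rm int}\,\mathcal K))\times[-\epsilon,\epsilon]$ along a closed subset, so it is compact and Hausdorff. The projection to $\Lambda$ is a submersion, also on both ends, and hence a bundle. On the product part $g$ is the last coordinate, and $Y$ is a positive multiple of $-\partial/\partial g$ where it is defined. Extend $Y$ by a partition of unity.
\end{proof}

Let $\phi_t$ be the flow of $Y$, stopped when it reaches an end of $W$. Then
\begin{equation}\label{e:cap}
\bigcap_{t>0}\phi_t(W)=\partial_-W\cup W^u,\qquad \bigcap_{t>0}\phi_{-t}(W)=\partial_+W\cup W^s .
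\end{equation}
We write $\xi=W/\partial_-W$ for the fiberwise quotient. For $\lambda\in\Lambda'$ the inclusion $S^{E_\lambda}=W^u_\lambda/\mathcal L_\lambda\to\xi_\lambda$ is a homotopy equivalence. So $\xi$ is a pointed spherical fibration whenever $\Lambda'\ne\emptyset$.

\section{A sufficient criterion for bifurcations of gradient mappings}\label{sec:suff}

We need two known theorems. For the first, recall that an element of $\pi_n(SG_\mu,SO_\mu)$ is represented by an oriented bundle $E$ of rank $\mu$ over $S^n$ together with a fiber homotopy trivialization $r:S(E)\to S^{\mu-1}$.

\begin{theorem}[Haefliger \cite{Ha}; see also Levine \cite{Le}]\label{th:Ha}
Let $\mu\ge3$, and let $C_n^\mu$ be the group of isotopy classes of smooth embeddings $S^n\to S^{n+\mu}$. There is an exact sequence
$$C_n^\mu\longrightarrow\pi_n(SG_\mu,SO_\mu)\longrightarrow\pi_n(SG,SO),$$
in which an embedding is sent to its normal bundle with a fiber homotopy trivialization. In particular, $E$ is a knot bundle if $[E,r]$ maps to zero in $\pi_n(SG,SO)$.
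\end{theorem}

\begin{theorem}[{Igusa \cite[\S\S3, 4 and 6.2]{Ig}}]\label{th:Ig}
A smooth bundle $W$ of compact orientable cobordisms over $S^{4j}$, $j\geq1$, has a higher Franz--Reidemeister torsion $\tau(W,\partial_-W)\in H^{4j}(S^{4j};\R)$, which vanishes for trivial bundles. If $W$ carries a fiberwise Morse function, constant on the ends, with exactly one critical point in each fiber and with negative bundle $E$, then
$$\tau(W,\partial_-W)=\pm\tfrac12\zeta(2j+1)\,{\rm ch}_{2j}(E\otimes\mathbb C).$$
\end{theorem}

In the next two lemmas $f$ is an isolated family over $D$, quadratic near $\partial D$, with negative bundle $E$ of rank $\mu\ge1$. The bundle $W$ of Lemma~\ref{lem:W} is then trivial.

\begin{lemma}\label{lem:fht}
There is a continuous map $R:W^u\to\R^\mu$ which vanishes exactly on the zero section and for which $r=R/|R|$ restricts to a fiber homotopy trivialization of $S(E)=\mathcal L|_{\partial D}$.
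\end{lemma}

\begin{proof}
Fix $\lambda_0\in\partial D$. We use \v Cech cohomology with arbitrary coefficients. The inclusions $(\phi_t(W),\partial_-W)\subset(W,\partial_-W)$ are homotopy equivalences. By \eqref{e:cap}, continuity and excision,
$$\check H^*(W^u,\mathcal L)\cong H^*(W,\partial_-W).$$
In the same way the backward flow shrinks $W^u$ to the zero section, so $W^u$ has the cohomology of a point. Both statements also hold for the fiber over $\lambda_0$, compatibly with restriction. Since $W$ is trivial, the five lemma gives $\check H^*(\mathcal L,\mathcal L_{\lambda_0})=0$.

Now $\mathcal L$ is a finite-dimensional compact metric space and $\mathcal L_{\lambda_0}=S^{\mu-1}$. By obstruction theory the identity of $\mathcal L_{\lambda_0}$ extends to a map $r:\mathcal L\to S^{\mu-1}$. (For $\mu=1$ this is the extension of a locally constant function.) As $\partial D$ is connected, $r$ is a homotopy equivalence on every fiber over $\partial D$. For $x\in W^u$ off the zero section let $b(x)\in\mathcal L$ be the end of its orbit, and put $R(x)=|g(x)|\,r(b(x))$. Put $R=0$ on the zero section.
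\end{proof}

\begin{lemma}\label{lem:stable}
The bundle $E$ is stably trivial. It is trivial if $\mu\le2$ or $n=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fht}, $E$ is orientable and has zero Euler class. This proves the second assertion. Let $\mu\ge3$ and $n\ge2$. The group $\pi_n(BO)$ is $\Z$ for $n\equiv0\pmod4$, is $\Z/2$ for $n\equiv1,2\pmod8$, and vanishes otherwise. In the second case $J$ is injective \cite{Ad}, so Lemma~\ref{lem:fht} suffices. In the first case the Chern character is injective, and we apply Theorem~\ref{th:Ig} to the trivial bundle $W|_{\partial D}$ and the function $g$. The fibers are orientable, because they arise from $S^l\times[0,1]$ by attaching one handle of index $\mu\geq3$.
\end{proof}

The last ingredient is proved in Section~\ref{sec:per}.

\begin{proposition}\label{prop:imJ}
Let $n\ge2$, and let $f$ be an isolated family over $S^{n+1}$ which is quadratic near some point. Then the stable clutching class $y\in\pi_n(SG)$ of the spherical fibration $\xi$ lies in ${\rm Im}\,J$.
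\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Suppose that there is no bifurcation point. Take $f$ from Lemma~\ref{lem:red}. By Lemma~\ref{lem:stable} we may assume $\mu\ge3$ and $n\ge2$. Take $R$ and $r$ from Lemma~\ref{lem:fht}, and choose $a>k$ such that $E\oplus\R^a$ is trivial. On $\R^l\times\R^a\times\R^a$ consider
$$\tilde f_\lambda(z,x,x')=f_\lambda(z)+\tfrac12(|x|^2-|x'|^2),\qquad \tilde X=(X,-x,x').$$
The negative spaces of $\tilde f$ define a null-homotopic map from $\partial D$ to the Grassmannian. Hence $\tilde f$ extends by quadratic forms over a second disc $D'$. We obtain an isolated family over $S^k=D\cup D'$, with associated objects $\tilde W$, $\tilde{\mathcal L}$, $\tilde\xi$ and clutching class $y$.

Over $D'$ the fibration $\tilde\xi$ is trivialized by a linear trivialization of the negative bundle. Over $D$ the set $\tilde W^u$ agrees near the zero section with $W^u\times\R^a$, and $R\times{\rm id}$ vanishes only on the zero section. Collapsing the complement of a small ball in the target gives a map $\tilde W^u/\tilde{\mathcal L}\to S^{\mu+a}$. By \eqref{e:cap} this map extends to $\phi_t(\tilde W)/\partial_-\tilde W$ for large $t$. Its composition with $\phi_t$ is a trivialization of $\tilde\xi|_D$, which on $S^{E\oplus\R^a}$ is homotopic to the suspension of $r$.

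Comparing the two trivializations over $\partial D$, we see that $[E,r]$ and $\pm y$ have the same image in $\pi_n(SG,SO)$. This image is zero by Proposition~\ref{prop:imJ}. By Theorem~\ref{th:Ha}, $E$ is a knot bundle.
\end{proof}

\begin{corollary}\label{cor:low}
Under Hypothesis~\ref{hyp} there is a bifurcation point in each of the following cases:
\begin{description}
\item[(a)] $S(E)$ is not fiber homotopy trivial, or $E$ is not stably trivial;
\item[(b)] $E$ is nontrivial, and $k\le7$ or $\mu\le3$ or $2\mu>k$.
\end{description}
For $k=8$ and $\mu=4$ there is a nontrivial knot bundle. By Theorem~\ref{th:main}(ii), none of the three bounds in (b) can therefore be relaxed by one.
\end{corollary}

\begin{proof}
Case (a) is contained in Lemmas~\ref{lem:red}, \ref{lem:fht} and~\ref{lem:stable}. Knot bundles are trivial if $2\mu>n+1$ by Kervaire \cite{Ke}, and if $\mu\le3$ by Massey \cite{Mas}. For $k\le7$ one of these inequalities holds. This gives (b).

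The last assertion is classical; we recall the reason. The group $\pi_6(SO_3)=\Z/12$ injects into $\pi_6(SO_4)$. Its map to $\pi_6(SG_4)$ factors through $\pi_6(\Omega^3S^3)=\pi_9(S^3)=\Z/3$. So an element of order $4$ lifts to $\pi_7(SG_4,SO_4)$. Since $\pi_7(SG,SO)=0$, Theorem~\ref{th:Ha} applies.
\end{proof}

\section{Absence of periodic orbits and the image of $J$}\label{sec:per}

This section proves Proposition~\ref{prop:imJ}. Since $\pi_n^s$ is finite, we may fix a prime $p$ and localize at $p$.

Let $e:\mathbb S\to j$ be the unit of the connective image of $J$ spectrum; here $j$ is the fiber of $\psi^q-1:ko\to bspin$ for a suitable $q$. Let $\mathcal J$ be the zero component of $\Omega^\infty j$, and let $\mathcal C$ be the fiber of $e:Q_0S^0\to\mathcal J$. We use the following classical facts; see \cite{Ad}, \cite{HS} and \cite[Chapters V and VIII]{May}.
\begin{description}
\item[(J1)] There is a map $\alpha:\mathcal J\to SG$ such that $e\alpha$ is an equivalence and $Spin\to SG$ factors through $\alpha$. Hence $Q_0S^0\simeq\mathcal J\times\mathcal C$.
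\item[(J2)] The space $\mathcal C$ is simply connected, and every map $\mathcal C\to\mathcal J$ is null-homotopic.
\item[(J3)] For $n\ge2$ the kernel of $\pi_n^s\to\pi_n(ko)$ is ${\rm Im}\,J\oplus\pi_n(\mathcal C)$.
\end{description}

\begin{lemma}\label{lem:ko}
The class $y$ in Proposition~\ref{prop:imJ} maps to zero in $\pi_n(ko)$.
\end{lemma}

\begin{proof}
Let $A(*)$ be Waldhausen's algebraic $K$-theory of a point. Let $x\in\pi_{n+1}A(*)$ be the image of $y\in\pi_{n+1}(BSG)$. By additivity, $\pm x$ is the reduced part of the difference of the $A$-theory Euler characteristics of the bundles $W$ and $\partial_-W$. For a smooth bundle of compact manifolds this characteristic factors through the unit $QS^0\to A(*)$, by the index theorem of Dwyer, Weiss and Williams \cite[\S8]{DWW}. So $x$ comes from $\pi_{n+1}^s$. Waldhausen's left inverse $A(*)\to QS^0$ of the unit sends $x$ to $\eta y$, where $\eta$ is the Hopf element, by B\"okstedt and Waldhausen \cite{BW}. Thus $x$ is the image of $\eta y$. The composite $BSG\to A(*)\to K(\Z)$ is null-homotopic, so $\eta y$ maps to zero in $K_{n+1}(\Z)$.

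Suppose that $y$ has a nonzero image in $\pi_n(ko)$. Then $n\equiv1$ or $2\pmod8$. In the first case $\eta y$ has a nonzero image in $\pi_{n+1}(ko)$. In the second case $\eta y$ has real $e$-invariant $1/2$ \cite[\S12]{Ad}. Both invariants factor through $K_{n+1}(\Z)$, the second by Quillen \cite{Qu}. This is a contradiction.
\end{proof}

To remove the component of $y$ in $\pi_n(\mathcal C)$ we use cyclic powers. Let $m=p^i>1$, and let $\Gamma=C_m$ be the subgroup of order $m$ of the circle $\T$. The smash power $h\mapsto h^{\wedge m}$ defines a multiplicative map
$$N_m:QS^0\to\Omega^\infty(\mathbb S^\Gamma)$$
into the fixed points of the equivariant sphere spectrum. Its restriction to a subgroup $C_{m'}$ is $(N_{m'})^{m/m'}$. We need two standard facts; see \cite[\S5]{BHM} and \cite[\S4.4]{Mad}.
\begin{description}
\item[(T1)] There is a splitting $\mathbb S^\Gamma\simeq\Sigma^\infty B\Gamma_+\vee\mathbb S^{\Gamma/C_p}$, the second summand being included by inflation. The projection ${\rm fr}$ onto the first summand commutes with the action of the circle $\T/\Gamma$, where $B\Gamma=E\T/\Gamma$. It takes restriction to a nontrivial subgroup to the covering transfer.
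\item[(T2)] The circle transfers $t_\Gamma:\pi_n^s(B\T_+)\to\pi_{n+1}^s(B\Gamma_+)$ are compatible with covering transfers and come from a $p$-adic equivalence $\Sigma\Sigma^\infty B\T_+\to{\rm holim}_i\,\Sigma^\infty(BC_{p^i})_+$. Consequently $t_\Gamma$ is injective on the finite $p$-torsion subgroup if $m$ is large.
\end{description}
Define $M_m:QS^0\to QS^0$ as the composite of $N_m$, ${\rm fr}$ and the collapse $B\Gamma\to*$. It maps $SG$ to $Q_0S^0$. In Appendix~\ref{app} we prove:

\begin{lemma}\label{lem:inj}
For every $m=p^i>1$ the homomorphism $M_{m*}:\pi_n(SG)\to\pi_n^s$ is injective on $\pi_n(\mathcal C)$.
\end{lemma}

\begin{lemma}\label{lem:per}
The class $y$ in Proposition~\ref{prop:imJ} satisfies $M_{m*}y=0$ for all large $m=p^i$.
\end{lemma}

\begin{proof}
All maps are taken fiberwise over $S^k$. The cyclic shift $\sigma$ is a $\Gamma$-equivariant self-equivalence of $\xi^{\wedge m}$. Since $\xi$ is stably invertible, so is $\xi^{\wedge m}$ equivariantly. Therefore $\sigma$ is stably the multiplication by a unit $\deg\sigma$ of the equivariant stable cohomotopy ring $\pi^0_\Gamma(S^k)$. We compute this unit in two ways. By a {\it constant} we mean a unit pulled back from a point.

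{\bf Step 1}. {\it Computation from the flow.} Put $\xi'=W/\partial_+W$, and fix a small closed ball $\mathcal B\subset V$ about $0$. By \eqref{e:cap} there is $T$ with
$$\phi_T(W)\cap\phi_{-T}(W)\subset S^k\times{\rm int}\,\mathcal B.$$
Each point of $\partial\mathcal B$ then reaches an end of $W$ within time $T$, forward or backward. So
$$\Delta:S^V=\mathcal B/\partial\mathcal B\to\xi\wedge\xi',\qquad \Delta(x)=\phi_Tx\wedge\phi_{-T}x,$$
is well defined. Define $\Theta:\xi\wedge\xi'\to S^V=V/\{|v|\ge\delta\}$ by
$$\Theta(x\wedge x')=\phi_Tx-\phi_{-T}x'$$
if both points on the right lie in $\mathcal B$, and by the base point otherwise. For small $\delta$ this is continuous, since the difference is bounded away from zero when one of the two points lies on $\partial\mathcal B$.

Let $w\in\pi^0(S^k)$ be the class of $\Theta\Delta$. The flow has no nonconstant periodic orbits, so $\Theta\Delta$ takes the value $0$ only at $x=0$. Hence $w$ is the class of the germ of $\phi_t-\phi_{-t}$ at $0$, for any $t>0$. This germ is a linear isomorphism where $f$ is quadratic. Thus $w=\pm(1+v)$ with $v\in\pi_k^s$.

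The map $\Theta^{\wedge m}\circ(\sigma\wedge1)\circ\Delta^{\wedge m}$ has class $\deg\sigma\cdot N_m(w)$. Where it is not the base point, it equals $\Psi_{2T}$, with
$$\Psi_t(x_1,\dots,x_m)=(\phi_tx_{i-1}-\phi_{-t}x_i)_{i\in\Z/m}.$$
A zero of $\Psi_t$, $t>0$, gives a periodic orbit, and so is $x=0$. We may therefore replace the map by the germ of $\Psi_t$ at $0$ with $t$ small. Write $V^m=V\oplus V'$ and $x=\bar x+x'$, where $V$ is the diagonal and $V'$ its orthogonal complement. Since $Y$ is smooth,
$$\Psi_t(x)=\Psi_t(\bar x)+(\sigma-1)x'+O(t|x'|).$$
Here $\Psi_t(\bar x)=\phi_t\bar x-\phi_{-t}\bar x$ lies in $V$, and $\sigma-1$ is invertible on $V'$. So the error term can be removed by an equivariant linear homotopy without creating zeros. It follows that
\begin{equation}\label{e:one}
\deg\sigma\cdot N_m(1+v)={\rm const}\cdot(1+v),
\end{equation}
where $v$ on the right is inflated from the trivial group.

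{\bf Step 2}. {\it Computation from the clutching map.} Let $h$ be a based clutching map for $\xi$. Then $h^{\wedge m}$ is one for $\xi^{\wedge m}$. Its class is $N_m(1+y)=1+\beta$, with $\beta\in\pi_n(\mathbb S^\Gamma)$. The map $\sigma$ is the action of the generator $\gamma=\exp(2\pi\sqrt{-1}/m)$. Smash with a fixed representation sphere so that the action of $\Gamma$ on the fiber extends to $\T$. This changes the degree of $\gamma$ by a constant. Let $\hat h$ be the resulting clutching map.

A self-map of the fibration is given by self-maps over the two hemispheres and a homotopy over the equator which makes them commute with $\hat h$. For the action of $\gamma$ these data are $\gamma$, $\gamma$, and the constant homotopy $\hat h\gamma=\gamma\hat h$. Over both hemispheres deform $\gamma$ to the identity along the arc from $\gamma$ to $1$ in $\T$. The homotopy over the equator then becomes the loop $\theta\mapsto\theta^{-1}\hat h\theta$, $\theta\in\T/\Gamma$. The class of this loop in $\pi^0_\Gamma(S^n\times\T/\Gamma)$ is
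$$1+\beta+d\beta=(1+\beta)(1+d\beta),$$
where $d:\pi_n\to\pi_{n+1}$ is the operation given by the circle action. Hence
\begin{equation}\label{e:two}
\deg\sigma={\rm const}\cdot(1\pm d\beta).
\end{equation}

{\bf Step 3}. {\it Comparison.} Evaluation at the base point shows that the constants in \eqref{e:one} and \eqref{e:two} agree. Products of reduced classes on a sphere vanish, so
$$\pm d\beta+\bigl(N_m(1+v)-1\bigr)=v\qquad\hbox{in }\pi_{n+1}(\mathbb S^\Gamma).$$
Fix a nontrivial group $\Gamma'=C_{m'}$ for which $t_{\Gamma'}$ is injective on $p$-torsion. Take $m$ so large that $m/m'$ annihilates the $p$-primary parts of $\pi_n^s$ and $\pi_k^s$. On restriction to $\Gamma'$ the class $N_m(1+v)$ becomes $N_{m'}(1+(m/m')v)=1$. In the same way $\beta$ restricts to zero. Thus $d\beta$ restricts to the inflated class $\pm v$. Put $z={\rm fr}(\beta)\in\pi_n^s(B\Gamma_+)$. By (T1), the transfers of $z$ and of $dz$ to $B\Gamma'$ vanish.

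Let $\bar z$ be the image of $z$ in $\pi_n^s(B\T_+)$. The pullback of the circle bundle $B\Gamma\to B\T$ along itself is trivial. So $t_\Gamma\bar z$ is obtained by acting on $z$ with a fundamental class of the circle in stable homotopy, and it equals $\pm dz$ modulo $\eta z$. Transferring to $B\Gamma'$ gives $t_{\Gamma'}\bar z=0$. As $\bar z$ is a torsion element, $\bar z=0$. But $M_{m*}y$ is the image of $\bar z$ under $B\T\to*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imJ}]
By Lemma~\ref{lem:ko} and (J3), $y=y_1+y_2$ with $y_1\in{\rm Im}\,J$ and $y_2\in\pi_n(\mathcal C)$. The element $y_1$ is the clutching class of a family of nondegenerate quadratic forms over $S^k$. So Lemma~\ref{lem:per} applies to both $y$ and $y_1$, and $M_{m*}y_2=0$ for large $m$. By Lemma~\ref{lem:inj}, $y_2=0$.
\end{proof}

\section{Families without bifurcation, and isolated eigenvalues}\label{sec:conv}

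\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Put $N=k+\mu$. Let $\iota:S^n\to S^{N-1}$ be an embedding with normal bundle $E$, and let $K$ be its image.

{\bf Step 1}. {\it Functions on the sphere.} Choose a smooth function $q\ge0$ on $S^{N-1}$ which vanishes only on $K$ and equals ${\rm dist}(\cdot,K)^2$ near $K$. Choose a smooth map $\pi:S^{N-1}\to D$ which near $K$ is the nearest point projection followed by $\iota^{-1}$. Take $\epsilon>0$ so small that both descriptions hold on a tubular neighborhood containing $\{q\le3\epsilon\}$. For $\omega\in S^n$ and $t\in[0,1]$ put
$$h_{\omega,t}=-q-t\epsilon\langle\pi,\omega\rangle,\qquad h_\omega=h_{\omega,1}.$$
The critical points of $h_{\omega,t}$ in $\{h_{\omega,t}\ge-2\epsilon\}$ lie on $K$, where $h_{\omega,t}\ge-\epsilon$. For $t=1$ there are two of them, and both are nondegenerate. One is the unique global maximum $p_\omega=\iota(-\omega)$, with value $\epsilon$. The other is $\iota(\omega)$, with value $-\epsilon$. The Hessian there is positive on the tangent space of $K$ and negative on the normal space.

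For small $\kappa>0$, run successively through the following four paths, $0\le t\le1$:
\begin{align*}
&\langle\cdot,p_\omega\rangle-t(1-\kappa),\\
&(1-t)(\langle\cdot,p_\omega\rangle-1)+t(h_\omega-\epsilon)+\kappa,\\
&h_\omega+(1-t)(\kappa-\epsilon)+2t\epsilon,\\
&h_{\omega,1-t}+2\epsilon .
\end{align*}
Zero is a regular value along the first and the fourth path. This also holds along the second: before $\kappa$ is added, it is a compact family of functions with a unique, nondegenerate maximum of value $0$. On the third path zero is a critical value exactly once, at the point $\iota(\omega)$.

After reparameterization we obtain a smooth family $a_{\omega,s}$, $s\in\R$, with
$$a_{\omega,s}=\langle\cdot,p_\omega\rangle\quad(s\le0),\qquad a_{\omega,s}=2\epsilon-q\quad(s\ge1).$$
The equations $a_{\omega,s}(\theta)=0$, $da_{\omega,s}(\theta)=0$ have the single solution $(s,\theta)=(s_0,\iota(\omega))$, and $a_{\omega,s}=h_\omega+\epsilon+s-s_0$ for $s$ near $s_0$.

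{\bf Step 2}. {\it Functions with one critical point.} For small $\delta>0$ define, in polar coordinates on $\R^N$,
$$F_\omega(r\theta)=r\,a_{\omega,\delta\log r}(\theta).$$
For $r\le1$ this is a nonzero linear function. For $r\ge r_1=\exp(1/\delta)$ it equals $F_\infty(r\theta)=r(2\epsilon-q(\theta))$, which does not depend on $\omega$. The critical points are given by
$$d_\theta a=0,\qquad a+\delta\,\partial_sa=0 .$$
By compactness, the solutions $(s,\theta)$ lie near $(s_0,\iota(\omega))$ if $\delta$ is small. Hence there is exactly one critical point, namely $r_0\iota(\omega)$ with $\delta\log r_0=s_0-\delta$. There $\partial_r^2F_\omega=\delta/r_0>0$, the mixed derivatives vanish, and the angular Hessian is $r_0$ times that of $h_\omega$. So the critical point is nondegenerate and the negative bundle is $E$.

{\bf Step 3}. {\it Scaling down to the vertex.} Let $\rho$ be smooth and nondecreasing, with $\rho=2r_1$ on $[0,r_1]$ and $\rho(r)=r$ for $r\ge3r_1$. For $t>0$ put
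$$G_{t,\omega}(x)=t\exp\Bigl(-\frac1{t\rho(|x|/t)}\Bigr)F_\omega(x/t),\qquad G_0(x)=\exp(-1/|x|)F_\infty(x).$$
On $|x|\le tr_1$ the function $G_{t,\omega}$ is a positive multiple of $F_\omega(x/t)$. On $|x|\ge tr_1$ it has the form $\chi(r)(2\epsilon-q(\theta))$ with $\chi,\chi'>0$, so it has no critical point there. Likewise $G_0$ has no critical point except $0$. For $\lambda\ne0$ let $t=\exp(-1/|\lambda|)$ and $\omega=\lambda/|\lambda|$, and define
$$f_\lambda(z)=G_{t,\omega}\bigl(z+tr_0\iota(\omega)\bigr),\qquad f_0=G_0 .$$
We have $G_{t,\omega}=G_0$ for $|x|\ge3tr_1$. For $|x|\le3tr_1$ every derivative of $G_{t,\omega}(x)$ in $(\lambda,x)$ is $O(t^{-M}\exp(-1/(3r_1t)))$ as $t\to0$, for some $M$. The map $\lambda\mapsto tr_0\iota(\omega)$ extends smoothly by zero. Hence $f$ is smooth, and flat at $(0,0)$. It has the required properties.

Finally let $\dim H=\infty$. Write $H=\R^N\oplus H'$ and consider $f_\lambda(z)+\frac12\|w\|^2$. The invertible operators in $\mathscr L_s(H)$ of Morse index $\mu$ retract onto the Grassmannian of $\mu$-planes in $H$, which classifies bundles of rank $\mu$. So the Hessians of this family on $\partial D$ are homotopic through such operators to the given $B_\lambda$. Attach a collar to $D$. Along it deform the functionals linearly to their quadratic parts, and then follow this homotopy.
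\end{proof}

We now prescribe the Hessians at all parameters. Let $B_\lambda\in\mathscr L_s(H)$ be norm continuous for $\lambda$ near $0\in\R^k$. Suppose that $B_0$ is Fredholm and that $B_\lambda$ is invertible for $\lambda\ne0$. The Morse index may be infinite. The negative and the positive eigenvalues which tend to $0$ with $\lambda$ define bundles $E_0^-$ and $E_0^+$ over a small sphere about $0$. Their ranks add up to $\dim{\rm Ker}(B_0)$.

\begin{theorem}\label{th:local}
Consider the following statements.
\begin{description}
\item[(a)] At least one of $E_0^-$, $E_0^+$ is not a knot bundle.
\item[(b)] The point $(0,0)$ is a bifurcation point for every continuous family of $C^2$ functionals with $\nabla\F_\lambda(0)=0$ and $\F''_\lambda(0)=B_\lambda$.
\end{description}
Then (a) implies (b). They are equivalent if one of the two bundles has rank at least $k$, in particular if $\dim{\rm Ker}(B_0)\ge2k-1$.
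\end{theorem}

\begin{proof}
After conjugation by a continuous family of orthogonal operators, $B_\lambda=L_\lambda\oplus B'_\lambda$ near $\lambda=0$, where $L_\lambda$ acts on ${\rm Ker}(B_0)$ and $B'_\lambda$ is invertible. The Lyapunov--Schmidt reduction of $\F$ has Hessians $L_\lambda$. Apply Theorem~\ref{th:main}(i) to it and to its negative, over arbitrarily small balls. This shows that (a) implies (b).

Conversely let both bundles be knot bundles. After a change of sign, suppose that $E_0^+$ has rank $\nu\ge k$, and let $\mu$ be the rank of $E_0^-$. Take $f$ from the preceding proof for $E_0^-$. On ${\rm Ker}(B_0)=\R^{k+\mu}\times\R^{\nu-k}$ put
$$g_\lambda(z,z')=f_\lambda(z)+(|\lambda|^2+|z'|^2)|z'|^2 .$$
Its Hessians $L'_\lambda$ at $0$ satisfy $L'_0=0$ and have negative bundle $E_0^-$. Since $\nu>n$, maps from $S^n$ to the Grassmannian of $\mu$-planes in $\R^{\mu+\nu}$ are homotopic if they classify isomorphic bundles. So for $\lambda\ne0$ there is a continuous family of invertible symmetric matrices $A_{\lambda,s}$, smooth in $s$, equal to $L_\lambda$ for $s\le0$ and to $L'_\lambda$ for $s\ge1$. Multiplying by a positive function, we arrange that $\sup_s\|A_{\lambda,s}\|\to0$ as $\lambda\to0$. Put $\hat g_0=g_0$ and
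$$\hat g_\lambda(x)=g_\lambda(x)+\tfrac12\langle(A_{\lambda,s}-L'_\lambda)x,x\rangle,\qquad s=2+\delta(\lambda)\log|x|,$$
where $\delta(\lambda)>0$ is continuous for $\lambda\ne0$.

The correction is supported in $|x|\le\exp(-1/\delta)$. In that ball
$$\nabla\hat g_\lambda(x)=A_{\lambda,s}x+O(\delta|x|)+O(|x|^2),$$
and the Hessian of the correction is $A_{\lambda,s}-L'_\lambda+O(\delta)$. The constants are locally bounded in $\lambda\neq0$. So if $\delta(\lambda)$ is small enough, $\hat g_\lambda$ has no nonzero critical point and the correction tends to zero in $C^2$ as $\lambda\to0$. Since $\hat g''_\lambda(0)=L_\lambda$, the family $\hat g_\lambda(x)+\frac12(B'_\lambda w,w)$ violates (b).
\end{proof}

We do not determine the exact condition for (b) when both ranks are smaller than $k$. Theorem~\ref{th:main} has no such restriction.

\part{Applications}

\section{Bifurcations for quasi-linear elliptic systems}\label{sec:pde}

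Let $\Omega\subset\R^d$ be a bounded domain. Let $H$ be a closed subspace of $W^{m,2}(\Omega,\R^N)$ which embeds compactly into $W^{m-1,2}(\Omega,\R^N)$. For $H=W_0^{m,2}$ this needs no regularity of $\partial\Omega$. Consider
$$\F_\lambda(u)=\int_\Omega F_\lambda(x,u,Du,\dots,D^mu)\,dx,\qquad\lambda\in D.$$

\begin{theorem}\label{th:pde}
Let $F_\lambda(x,\zeta)$ be measurable in $x$ and $C^2$ in $\zeta$, with $F_\lambda(x,0)=0$ and $D_\zeta F_\lambda(x,0)=0$. Suppose that $D^2_\zeta F$ is bounded, that it is continuous in $(\lambda,\zeta)$, and that its block belonging to the derivatives of order $m$ is uniformly positive definite. Suppose that for $\lambda\in\partial D$ the Euler system linearized at $u=0$ has no nontrivial solution in $H$. If the negative bundle is not a knot bundle, there are weak solutions $(\lambda_j,u_j)\in D\times H$ of the Euler system with $u_j\ne0$ and $u_j\to0$ in $H$. For $k\le7$ it suffices that the bundle is nontrivial.
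\end{theorem}

\begin{proof}
We check the assumptions of Proposition~\ref{prop:Lu}. The continuity of $\F$ and $\nabla\F$ and the existence of the G\^ateaux derivative follow from dominated convergence. Let $P_\lambda(u)$ be the top order part of the second variation plus the inner product of $W^{m-1,2}$, and let $Q_\lambda(u)$ be the rest. Then $P$ is uniformly positive. Multiplication by an entry of $D_\zeta^2F_\lambda(x,u,\dots,D^mu)$ is a self-adjoint operator on $L^2$ which depends strongly continuously on $(\lambda,u)$. Hence $P$ is strongly continuous. Every term of $Q$ contains a compact factor $D^\alpha:H\to L^2$ with $|\alpha|<m$, or its adjoint. So $Q$ is compact and norm continuous. On $\partial D$ the Hessians are invertible by the Fredholm alternative. Now apply Theorem~\ref{th:main}(i) and Corollary~\ref{cor:low}.
\end{proof}

The same conclusion holds for families $\mathfrak F-\sum_jc_j(\lambda)\mathfrak K_j$, with continuous $c_j$ and a common critical point $0$, under the more general growth conditions of \cite[\S7]{Lu}. There the assumptions of Proposition~\ref{prop:Lu} are supplied by \cite[Theorems~7.1, 7.2]{Lu}.

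\begin{example}
Let $m=1$, $H=W^{1,2}_0(\Omega,\R^N)$ and $N\ge k\ge3$. Let $\Pi_\lambda$ be the orthogonal projection of $\R^N$ onto $T_\lambda S^{k-1}\subset\R^k$. Suppose that for $|\lambda|=1$ the linearized system is $-\Delta u=c\,\Pi_\lambda u$, where $c$ lies strictly between the first two Dirichlet eigenvalues of $\Omega$. Then $E\cong TS^{k-1}$. This bundle is stably trivial, so the criterion $J(E)\neq0$ gives nothing. For $k\ne4,8$ it is nontrivial, and $2\mu>k$. By Corollary~\ref{cor:low} there is a bifurcation, whatever the nonlinear terms and whatever the system in the interior of $D$.
\end{example}

\begin{example}
The exceptions also occur among elliptic systems. Let $\Omega$ be a Lipschitz domain. Take $f$ from Theorem~\ref{th:main}(ii) and cut it off outside the unit ball in $z$. Consider the Neumann problem for
$$-\Delta u+\varepsilon\nabla f_\lambda(u)=0 .$$
Test with $u$ minus its mean value and use the Poincar\'e inequality. For small $\varepsilon>0$ every solution is constant, so there is no bifurcation. The negative bundle consists of the constant functions with values in $E$. With the bundle of Corollary~\ref{cor:low} this is a system of twelve equations with eight parameters which has a nontrivial negative bundle and no bifurcation point.
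\end{example}

\part{Appendix}
\appendix

\section{The operation $M_m$ on the cokernel of $J$}\label{app}

We prove Lemma~\ref{lem:inj}. Let $P$ be a finite $p$-group. An element $u$ of the Burnside ring of $P$ is determined by its {\it marks} $u^K$, $K\le P$, which count $K$-fixed points. They are congruent to each other modulo $p$. Let $\hat I(P)$ be the augmentation ideal tensored with the $p$-adic integers $\Z_p$. By Carlsson's theorem \cite{Ca},
$$[BP,Q_0S^0]=\hat I(P).$$
Let $\mathfrak k(P)$ be the kernel of $e_*:\hat I(P)\to[BP,\mathcal J]$. It is a $\Z_p$-submodule, it is preserved by restriction to subgroups, and $\mathfrak k(P)=[BP,\mathcal C]$ by (J1). Its elements have zero image in $K(BP)$. By Atiyah's completion theorem their permutation characters vanish, that is, their marks at all cyclic subgroups are zero.

\begin{lemma}\label{lem:four}
Let $u\in\mathfrak k(P)$ have zero marks at all proper subgroups of $K\le P$. Then $u^K\in p\Z_p$, and $u^K\in4\Z_2$ if $p=2$.
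\end{lemma}

\begin{proof}
The first assertion follows from the congruence of marks. Let $p=2$ and $u^K\equiv2\pmod4$. Restricting to $K$ and multiplying by a unit, we get $u'\in\mathfrak k(K)$ with mark $-2$ at $K$ and $0$ elsewhere. Then $1+u'$ is the degree of $-{\rm id}$ on the regular representation $\R[K]$, since that degree has mark $(-1)^{[K:K']}$ at $K'$. So the map $1+u':BK\to SG$ factors through $SO$. It is trivial on $\pi_1$ by (J2). Hence it factors through $Spin$, and so through $\alpha$. As $e\alpha$ is an equivalence and $e_*u'=0$, the map is null-homotopic. Thus $u'=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inj}]
Put $\Phi(z)=M_m(1+z)$, a self-map of $Q_0S^0$. By (J2) it restricts to a map $\Phi_{\mathcal C}:\mathcal C\to\mathcal C$. In particular $\Phi(\mathfrak k(P))\subset\mathfrak k(P)$. We show that equality holds.

On a finite $P$-set $X$ the operation $N_m$ gives the $(P\times\Gamma)$-set ${\rm Map}(\Gamma,X)$. The operation $M_m$ gives the set of its free $\Gamma$-orbits:
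$$M_m(X)=\bigl({\rm Map}(\Gamma,X)\setminus{\rm Map}(\Gamma/C_p,X)\bigr)/\Gamma .$$
For a homomorphism $\varphi:K\to\Gamma$ let $\bar\varphi$ be its composite with $\Gamma\to\Gamma/C_p$. Counting the points fixed by the graphs of such homomorphisms gives
\begin{equation}\label{e:marks}
M_m(u)^K=\frac1m\sum_{\varphi:K\to\Gamma}\Bigl((u^{\ker\varphi})^{m/|\varphi(K)|}-(u^{\ker\bar\varphi})^{m/(p|\bar\varphi(K)|)}\Bigr).
\end{equation}
The formula also holds for virtual $P$-sets, represented by equivariant self-maps of spheres, and by continuity on $1+\hat I(P)$. The terms which contain $u^K$ add up to $\vartheta(u^K)$, where
$$\vartheta(x)=\frac{x^m-p^\nu x^{m/p}}m,\qquad p^\nu=|{\rm Hom}(K,C_p)|.$$
The other terms contain only marks at proper subgroups of $K$. If $K$ is not cyclic, then $\nu\ge2$. Let $x,x'$ be units of $\Z_p$ which are congruent modulo $p$, and modulo $4$ if $p=2$. Then $|x^i-x'^i|_p=|i|_p\,|x-x'|_p$ for every $i\ge1$. So for noncyclic $K$,
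\begin{equation}\label{e:iso}
|\vartheta(x)-\vartheta(x')|_p=|x-x'|_p .
\end{equation}

List the conjugacy classes of subgroups as $K_1,K_2,\dots$, by nondecreasing order. Given $a\in\mathfrak k(P)$, we solve $\Phi(z)=a$ one mark at a time, starting from $z=0$. Suppose that $z\in\mathfrak k(P)$ and that $u=a-\Phi(z)\in\mathfrak k(P)$ has zero marks at $K_1,\dots,K_{i-1}$, and a mark $c\ne0$ at $K=K_i$. Then $K$ is not cyclic, and Lemma~\ref{lem:four} applies to $c$. Replace $z$ by $z+tu$, with $t\in\Z_p$. By \eqref{e:marks} the earlier marks of $\Phi(z)$ do not change. The mark at $K$ changes by $\vartheta(x+tc)-\vartheta(x)$, where $x=1+z^K$. By \eqref{e:iso},
$$t\mapsto\bigl(\vartheta(x+tc)-\vartheta(x)\bigr)/c$$
is an isometry of the compact space $\Z_p$ into itself, and hence is onto. Choose $t$ so that its value is $1$. This corrects the mark at $K_i$. After finitely many steps $\Phi(z)=a$.

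Thus every map $BP\to\mathcal C$ factors through $\Phi_{\mathcal C}$ up to homotopy. By the Barratt--Priddy--Quillen theorem, $H_*(Q_0S^0;\mathbb F_p)$ is spanned by classes coming from Sylow subgroups of symmetric groups. As $\mathcal C$ is a retract of $Q_0S^0$, its homology is also spanned by the images of maps $BP\to\mathcal C$. Hence $\Phi_{\mathcal C}$ is surjective on $H_*(\mathcal C;\mathbb F_p)$, and so bijective, these groups being finite. Since $\mathcal C$ is simply connected and its homotopy groups are finite $p$-groups, $\Phi_{\mathcal C}$ is a homotopy equivalence. The lemma follows.
\end{proof}

\end{document}
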